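\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}

\title{\bf Schiffer's Problem for Connected Obstacles: Uniqueness from One Boundary Point and Star-shaped Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results on the recovery of a connected sound-soft obstacle from the far-field pattern of one plane wave at one frequency. The first is positive. An obstacle with connected $C^{1,\alpha}$ boundary, of arbitrary size and shape, is determined by this pattern together with one exposed boundary point and the normal there. In particular, it is determined by the pattern and its convex hull. The second result shows that a single edge destroys this conclusion, and that star-shapedness does not restore it. In two and three dimensions, and at every sufficiently high frequency, we construct two star-shaped obstacles with the same far-field pattern. Both agree with the unit ball outside an arbitrarily small cap, both are smooth except along one right-angled edge, and they differ only in a region of a bounded number of wavelengths.
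\end{abstract}

\section{Introduction}

We study how much of an impenetrable scatterer can be recovered from the echo of a single time-harmonic plane wave. The question underlies single-shot imaging in radar and sonar. Li, Liu, Shang and Sun \cite{LLSS} designed two methods for locating electromagnetic scatterers from one such measurement. Their method for scatterers of regular size assumes that distinct simply connected $C^2$ reference obstacles have distinct far-field patterns, and they point out that this is a long-standing uniqueness problem. Its scalar form is known as Schiffer's problem and is our subject. We begin with the mathematical setting.

Let $D\subset\R^N$, $N\ge2$, be a bounded Lipschitz open set with connected exterior. Given $k>0$ and $d\in\mathbb S^{N-1}$, the total field $u=e^{ikx\cdot d}+u^s$ is the unique $H^1_{\rm loc}$ solution of
\begin{equation}\label{eq:direct}
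\begin{cases}
\Delta u+k^2u=0&\text{in }\R^N\setminus\overline D,\\
u=0&\text{on }\partial D,\\
\partial_ru^s-iku^s=o(r^{-(N-1)/2})&\text{as }r=|x|\to\infty.
\end{cases}
\end{equation}
The far-field pattern $u^\infty_D$ is defined by
\[
u^s(x)=r^{-(N-1)/2}e^{ikr}\big(u_D^\infty(\hat x)+O(r^{-1})\big),\qquad \hat x=x/r.
\]
For $N=2$, \eqref{eq:direct} also describes a perfectly conducting cylinder with the electric field parallel to its axis. Schiffer's problem asks whether $u_D^\infty$, for one fixed pair $(k,d)$, determines $D$. Colton and Kress \cite{CK} pose it for obstacles with connected $C^2$ boundary.

Uniqueness is known for obstacles that are small compared with the wavelength \cite{CS,Gi}, for two obstacles that differ inside a region of volume less than a fixed multiple of $k^{-N}$ \cite{SU}, for polyhedra \cite{AR,LZ}, and for nowhere analytic boundaries \cite{HNS}. Without such restrictions it has recently been shown to fail. Wu and Yang \cite{WY} found counterexamples with two analytic components for $N=2,3$, and Yin \cite{Yin} found planar ones with many components. Diao, Liu and Tao \cite{DLT} found counterexamples homeomorphic to a ball in every dimension. Their two obstacles have corners, share their convex hull, and differ at the end of a cavity that is reached through a narrow channel.

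In all these examples, a part of the boundary common to both obstacles prepares a special field near the part where they differ. This raises two questions. Can the mechanism work in the class of Colton and Kress? And is it excluded by star-shapedness, the usual assumption in reconstruction algorithms, which rules out cavities and trapping? We answer both in the negative.

Our first theorem says that two obstacles with connected $C^{1,\alpha}$ boundaries and the same far-field pattern coincide as soon as they touch, with the same normal, at one exposed point. No bound on size or frequency is needed. The proof is a blow-up argument based on boundary unique continuation \cite{AE,KN}.

Our second theorem gives what are, to our knowledge, the first star-shaped counterexamples. We carve a small parabolic dish with a flat bottom into a ball, and place a nearly hemispherical knob at its focus. The two obstacles differ in the radius of the knob. The overall plan is that of \cite{WY,Yin}: deform two nodal spheres in exponentially weighted spaces, recover one scalar equation from conservation of flux, and supply the required local field by a distant reflector and a fixed-point argument. Two resonant zonal modes are used in \cite{WY}, and two end walls attached to a common boundary in \cite{DLT}. Two ingredients are new here. The local problem is solved by a residue formula in a complex characteristic coordinate, in the same way for $N=2$ and $N=3$. The reflector is a phase-modulated paraboloid, which can produce any symmetric local field approximately while the whole obstacle stays star-shaped.

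Section~\ref{sec:results} states the two theorems and Section~\ref{sec:proofs} proves them. Section~\ref{sec:concl} records what remains open.

\section{The main results}\label{sec:results}

For two obstacles $D_0,D_1$ we write $u_0,u_1$ for the total fields, $\nu_0,\nu_1$ for the outer unit normals, and $G$ for the unbounded component of $\R^N\setminus(\overline{D_0}\cup\overline{D_1})$. Points of $\partial G$ are called \emph{exposed}. By Rellich's lemma and unique continuation, $u^\infty_{D_0}=u^\infty_{D_1}$ if and only if $u_0=u_1$ in $G$.

\subsection{Uniqueness for smooth obstacles}

\begin{thm}\label{thm:1}
Let $N\ge2$, $k>0$, $d\in\mathbb S^{N-1}$ and $0<\alpha<1$. Let $D_0,D_1\subset\R^N$ be bounded domains with connected $C^{1,\alpha}$ boundaries such that $u^\infty_{D_0}=u^\infty_{D_1}$. Suppose that there is an exposed point $P\in\partial D_0\cap\partial D_1$ at which
\[
\nu_0(P)=\nu_1(P)\qquad\text{or}\qquad\nabla u_0(P)\ne0 .
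\]
Then $D_0=D_1$. Moreover, $\nabla u_0\neq0$ almost everywhere on $\partial D_0$.
\end{thm}

\begin{cor}\label{cor:1}
Let $D_0,D_1$ be bounded domains with connected $C^{1,\alpha}$ boundaries and $u^\infty_{D_0}=u^\infty_{D_1}$. Then $D_0=D_1$ in each of the following cases.
\begin{enumerate}
\item[(i)] The two obstacles have the same convex hull, or merely touch a common supporting hyperplane at the same point and from the same side.
\item[(ii)] For some unit vector $e$ and for $j=0,1$, there is a maximum point of $x\cdot e$ on $\overline{D_j}$ in a neighbourhood of which $\partial D_j$ is nowhere real analytic.
\end{enumerate}
\end{cor}

\begin{rem}
If every ray from the origin meets each boundary exactly once, then every common boundary point is exposed. Thus, in this class, $D_0$ is determined by $u^\infty_{D_0}$ and the value of its radial function in one direction, for almost every choice of the boundary point. Case (ii) localizes the hypothesis of \cite{HNS} to a neighbourhood of one point. Connectedness cannot be dropped from Theorem~\ref{thm:1}, by \cite{WY}.
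\end{rem}

\subsection{Non-uniqueness for star-shaped obstacles}

\begin{thm}\label{thm:2}
Let $N\in\{2,3\}$, $d\in\mathbb S^{N-1}$ and $\epsilon>0$. There is $k_0$ such that for every $k\ge k_0$ there exist bounded Lipschitz domains $D_0\subsetneq D_1$ with
\[
u^\infty_{D_0}=u^\infty_{D_1}\quad\text{for the incident wave }e^{ikx\cdot d},
\]
and with the following properties.
\begin{enumerate}
\item[(i)] Both are star-shaped with respect to a common ball centred at the origin, and are invariant under the orthogonal maps that fix $d$.
\item[(ii)] Both coincide with the unit ball outside the $\epsilon$-neighbourhood of the point $-d$.
\item[(iii)] Each boundary is $C^\infty$ except along one circle (two points if $N=2$), where two smooth pieces meet at a right angle.
\item[(iv)] $D_1\setminus D_0$ has diameter at most $C/k$ and volume at least $k^{-N}/C$, where $C$ is an absolute constant.
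\end{enumerate}
\end{thm}

\begin{rem}
By dilation, star-shaped counterexamples exist for every prescribed plane wave. The volume in (iv) has the same order as the threshold for local uniqueness in \cite{SU}. The edge in (iii) cannot be avoided: by Theorem~\ref{thm:1}, two $C^{1,\alpha}$ obstacles that satisfy (i) and (ii) with $\epsilon<1$ and have the same far-field pattern are equal.
\end{rem}

\section{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

We first prove five lemmas. The first is used for Theorem~\ref{thm:1} and the others for Theorem~\ref{thm:2}. Throughout, $x=(x',x_N)$. Apart from standard scattering theory \cite{CK} and elliptic regularity \cite{GT}, we use two published results.

\smallskip\noindent
{\bf (A)} \cite{AE,KN}. Let $h\not\equiv0$ be harmonic in a $C^{1,\alpha}$ domain and vanish continuously on an open piece of the boundary. Then $h$ does not vanish to infinite order at any point of that piece, and $\nabla h\ne0$ almost everywhere on it. Applying this to the real and imaginary parts of $u(x)e^{kx_{N+1}}$ gives the same statement for solutions of the Helmholtz equation.

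\smallskip\noindent
{\bf (B)} \cite[Section 3]{CWM}. Let $N\in\{2,3\}$, let $K$ be star-shaped with respect to $x_c$, and let $\Omega=\R^N\setminus\overline K$. Suppose that $\overline K$ and the support of $f\in L^2(\Omega)$ lie in $B(x_c,\rho)$, $\rho\ge1$. Then the radiating solution of $(\Delta+1)w=f$, $w|_{\partial K}=0$, satisfies $\|w\|_{H^1(\Omega\cap B(x_c,\rho))}\le C\rho\|f\|_{L^2}$, with $C$ absolute.

\subsection{Nodal boundaries cannot be tangent}

\begin{lem}\label{lem:tangent}
Let $B'\subset\R^{N-1}$ be an open ball, $\mathcal C=B'\times(-h,h)$, and $\varphi_0,\varphi_1\in C^{1,\alpha}(B')$ with $|\varphi_j|<h/2$. Let $u_j$ solve the Helmholtz equation in $\mathcal C_j=\mathcal C\cap\{x_N>\varphi_j(x')\}$, be $C^{1,\alpha}$ up to the graph of $\varphi_j$, and vanish on that graph. Assume that $u_0=u_1\not\equiv0$ in $\mathcal C_0\cap\mathcal C_1$. If the graphs are tangent at one point, then $\varphi_0=\varphi_1$.
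\end{lem}

\begin{proof}
The set $Z=\{\varphi_0=\varphi_1,\ \nabla\varphi_0=\nabla\varphi_1\}$ is nonempty and closed in $B'$. Suppose that $Z\ne B'$. Then some open ball $O\subset B'\setminus Z$ touches $Z$ at a point $p'\in B'$. The set $\{\varphi_0\ne\varphi_1\}$ is dense in $O$, since any open set on which $\varphi_0=\varphi_1$ lies in $Z$. Put $P=(p',\varphi_0(p'))$ and
\[
m(\rho)=\max_{j=0,1}\ \sup_{\mathcal C_j\cap B(P,\rho)}|u_j| .
\]
By (A), $m$ does not vanish to infinite order at $0$. Hence $m(4\rho)\le Cm(\rho)$ along a sequence $\rho\to0$, to which we restrict ourselves. The boundary estimate \cite[Corollary 8.36]{GT}, rescaled, gives
\begin{equation}\label{eq:schauder}
\rho\|\nabla u_j\|_{\infty}+\rho^{1+\alpha}[\nabla u_j]_\alpha\le Cm(\rho)\quad\text{on }\mathcal C_j\cap B(P,2\rho).
\end{equation}

Let $x'\in O$ with $|x'-p'|<c\rho$, where $c$ is small and fixed, and suppose that $\varphi_j(x')<\varphi_{1-j}(x')$. The vertical segment joining the two graphs over $x'$ has length $O(\rho^{1+\alpha})$. The function $u_j$ vanishes at both of its ends, so $\partial_Nu_j$ has mean zero on it. By \eqref{eq:schauder}, $|\partial_Nu_j|\le C\rho^{\alpha^2-1}m(\rho)$ on the whole segment. At the upper end, $\nabla u_0=\nabla u_1$. Thus for either value of $j$,
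\begin{equation}\label{eq:small}
\rho\,|\partial_Nu_0(x',\varphi_0(x'))|\le C\rho^{\alpha^2}m(\rho).
\end{equation}
By density, \eqref{eq:small} holds for all $x'\in O$ with $|x'-p'|<c\rho$.

By \eqref{eq:schauder}, a subsequence of the functions $u_j(P+\rho x)/m(\rho)$ converges in $C^1$, up to the boundary, to a harmonic function $U_j$ in the half ball $\{|x|<2,\ x_N>\nabla\varphi_0(p')\cdot x'\}$. The limits vanish on the flat face, $U_0=U_1$, and $\sup_{|x|<1}|U_0|=1$. The balls $(O-p')/\rho$ exhaust a half space, so \eqref{eq:small} gives $\partial_NU_0=0$ on an open part of the flat face. There $U_0$ has zero Cauchy data. Hence $U_0\equiv0$, a contradiction.
\end{proof}

\subsection{Fields that vanish on two nested surfaces}

Until the proof of Theorem~\ref{thm:1} we take $N\in\{2,3\}$ and $k=1$. Set
\[
t=x_N/r=\cos\theta,\quad \tau=4t^2-2,\quad \lambda=\tfrac{N-2}2,\quad\gamma=\tfrac{N-1}2,\quad\mu_m=2m+1+\lambda .
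\]
Call a function \emph{symmetric} if it is odd in $x_N$ and invariant under the orthogonal maps of $x'$. The symmetric spherical harmonics are the multiples of $Z_m=t\,p_m(\tau)$, $m\ge0$, where $p_m$ is monic of degree $m$. Here $Z_m=\cos(2m+1)\theta$ for $N=2$, and $Z_m$ is a multiple of the Legendre polynomial of degree $2m+1$ in $t$ for $N=3$. The $p_m$ are orthogonal for $\langle f,g\rangle=\int_{\mathbb S^{N-1}}t^2fg$. Also $|Z_m|\le m+1$ and $\|Z_m\|^2_{L^2(\mathbb S^{N-1})}\ge c/(m+1)$.

In both dimensions $2Z_m=\sum_{l=0}^{2m+1}c_le^{i(2m+1-2l)\theta}$ with $c_0=1$ and $0\le c_l\le1$. For $N=3$ this follows from the classical formula $c_l=g_lg_{2m+1-l}/g_{2m+1}$, since $g_l=4^{-l}\binom{2l}{l}$ is log-convex. Dividing by $2t$ and putting $\xi=e^{2i\theta}$, so that $\tau=\xi+\xi^{-1}$, we obtain
\begin{equation}\label{eq:pm}
p_m(\xi+\xi^{-1})=\sum_{|l|\le m}e_{ml}\,\xi^l,\qquad e_{mm}=1,\quad|e_{ml}|\le m-|l|+1 .
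\end{equation}

With $\mu=\mu_m$, normalize the Bessel functions by
\[
\sJ_m=2^\mu\Gamma(\mu+1)\frac{J_\mu(r)}{r^{\lambda}},\qquad
\sY_m=-\frac{\pi\,Y_\mu(r)}{2^\mu\Gamma(\mu)r^{\lambda}},\qquad
\sH_m=\sY_m+i\varepsilon_m\sJ_m ,
\]
where $\varepsilon_m=\pi/(4^\mu\Gamma(\mu)\Gamma(\mu+1))$. Then $\sH_m$ is a multiple of $r^{-\lambda}H^{(1)}_\mu(r)$. The power series give
\begin{equation}\label{eq:order}
\sJ_m(r)=r^{2m+1}(1+o(1)),\qquad\sY_m(r)=r^{1-N-2m}(1+o(1))\qquad(m\to\infty),
\end{equation}
uniformly on compact subsets of $\operatorname{Re}r>0$. A \emph{mode of index $m$} is a real linear combination of $\sJ_m$ and $\sY_m$.

\begin{lem}\label{lem:radii}
There are radii $0<r_0<r_1$, an integer $n\ge1$, and nonzero modes $f_0,f_n$ of indices $0,n$ that vanish at $r_0$ and $r_1$, such that:
\begin{enumerate}
\item[(i)] no nonzero mode of index $m>n$ vanishes at both radii;
\item[(ii)] the numbers $\Lambda_j=r_j^{2n}f_n'(r_j)/f_0'(r_j)$, $j=0,1$, are distinct.
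\end{enumerate}
\end{lem}

\begin{proof}
Write $H^{(1)}_{\mu_m}=\sM_me^{i\vartheta_m}$ with $\sM_m>0$. By \cite[\S10.18]{DLMF},
\[
\vartheta_m(0+)=-\frac\pi2,\qquad\vartheta_m'=\frac2{\pi r\sM_m^2},\qquad\vartheta_m=r-\frac{\mu_m\pi}2-\frac\pi4+o(1)\quad(r\to\infty).
\]
Nicholson's formula $\sM_m^2=8\pi^{-2}\int_0^\infty K_0(2r\sinh s)\cosh(2\mu_ms)\,ds$ shows that $\sM_m$ decreases in $r$ and increases in $m$. Up to a factor, the mode of index $m$ that vanishes at $r_0$ is $f_m=r^{-\lambda}\sM_m\sin(\vartheta_m-\vartheta_m(r_0))$. Call $m$ resonant if $f_m(r_1)=0$.

The function $\Theta=\vartheta_0-\vartheta_2$ increases strictly from $0$ to $2\pi$. For large $r_1$ define $r_0$ by $\Theta(r_0)=\Theta(r_1)-\pi$. As $r_1\to\infty$, $r_0$ has a finite positive limit. Hence $\vartheta_0(r_1)-\vartheta_0(r_0)\in\pi\mathbb Z$ for some arbitrarily large values of $r_1$, and for these both $0$ and $2$ are resonant. No index with $\mu_m>r_1$ is resonant, since Bessel's equation is then non-oscillatory on $(0,r_1]$. Let $n\ge2$ be the largest resonant index. This gives (i).

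For resonant $m$ we have $|f_m'(r_j)|=2/(\pi r_j^{1+\lambda}\sM_m(r_j))$. Therefore
\[
\Big|\frac{\Lambda_1}{\Lambda_0}\Big|=\Big(\frac{r_1}{r_0}\Big)^{2n}\frac{\sM_0(r_1)}{\sM_0(r_0)}\,\frac{\sM_n(r_0)}{\sM_n(r_1)}\ge\Big(\frac{r_1}{r_0}\Big)^{2}\frac{\sM_0(r_1)}{\sM_0(r_0)}\ge c\,r_1^{3/2},
\]
and (ii) holds when $r_1$ is large.
\end{proof}

Fix these data. For a large $\sigma>16/r_0^2$, put $\kappa=(2r_1)^4\sigma$ and define complex Banach spaces
\begin{align*}
\cA&=\Big\{a=\sum a_m\sJ_mZ_m:\ \|a\|=\sum|a_m|\kappa^m<\infty\Big\},\\
\cB&=\Big\{b=\sum b_m\sH_mZ_m:\ \|b\|=\sum|b_m|\sigma^m<\infty\Big\}.
\end{align*}
Their elements are symmetric solutions of the Helmholtz equation, regular in $r<\kappa^{1/2}$ and radiating in $r>\sigma^{-1/2}$, respectively. Since $\varepsilon_m$ decays faster than any exponential, complex conjugation is bounded on $\cA\oplus\cB$. We write $\cA=\cA_{\le M}\oplus\cA_{>M}$ according to the index $m$, and set
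\[
u_*=f_0Z_0+if_nZ_n .
\]

\begin{lem}\label{lem:local}
If $\sigma$ is large enough, there are $M\ge n$ and a continuous map $X\mapsto u[X]\in\cA\oplus\cB$, defined near $0$ in $\cA_{>M}$, with the following properties. We have $u[0]=u_*$, the $\cA_{>M}$-component of $u[X]$ is $X$, and $u[X]$ vanishes on two surfaces
\[
\Gamma_j=\{r=\rho_j(t^2)\},\qquad j=0,1.
\]
The functions $\rho_j$ are real analytic on $[0,1]$, and $\rho_j\to r_j$ in $C^1$ as $X\to0$.
\end{lem}

\begin{proof}
\emph{Step 1: the equations.} Let $\varrho=(2r_1)^{-2}$, and let $\cW$ be the Banach algebra of Laurent series $\sum c_ls^l$ with norm $\sum|c_l|\max(\sigma^l,\varrho^l)$. Let $r$ be complex with $|r-r_j|\le r_0/2$ for $j=0$ or $1$, and substitute $\xi=r^2s$. For $l\ge0$ we have $\|\xi^l\|=(|r|^2\sigma)^l$ and $\|\xi^{-l}\|\le C^l$. Hence \eqref{eq:pm} gives, for large $\sigma$,
\begin{equation}\label{eq:dominant}
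\|p_m(\xi+\xi^{-1})-r^{2m}s^m\|_{\cW}\le C\sigma^{-1}(|r|^2\sigma)^m,
\end{equation}
with $C$ independent of $m$ and $\sigma$. To $u=a+b\in\cA\oplus\cB$ associate
\[
U(s,r)=\sum_m\big(a_m\sJ_m(r)+b_m\sH_m(r)\big)\,p_m\big(r^2s+r^{-2}s^{-1}\big).
\]
By \eqref{eq:order} and \eqref{eq:dominant}, $U$ is a holomorphic $\cW$-valued function of $r$ in the two discs, bounded by a multiple of $\|u\|$. At real points, where $r>0$ and $s=e^{2i\theta}r^{-2}$, it equals $u/t$.

Let $V,W$ be the functions associated with $v=\operatorname{Re}u$ and $w=\operatorname{Im}u$. For $u=u_*$ they are $f_0$ and $f_np_n$. Choose $\delta_0<r_0/4$ so that $r_j$ is the only zero of $f_0$ in $|r-r_j|\le\delta_0$. For $u$ near $u_*$, $V(\cdot,r)$ is invertible in $\cW$ when $|r-r_j|=\delta_0$. So
\[
E_j(u)=\frac1{2\pi i}\oint_{|r-r_j|=\delta_0}W\,\frac{\partial_rV}{V}\,dr\in\cW
\]
depends smoothly on $u$, the spaces being regarded as real. By symmetry under conjugation, $E_j(u)$ has real coefficients. For each $s$ with $\varrho\le|s|\le\sigma$, Rouch\'e's theorem shows that $V(s,\cdot)$ has exactly one zero in $|r-r_j|<\delta_0$, and $E_j(u)(s)$ is the value of $W(s,\cdot)$ at that zero.

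Let $\Pi_j$ be the projection onto the powers $s^l$ with $l\ge j$, and let $\cY_j$ consist of the series in $\Pi_j\cW$ with real coefficients. We shall solve
\[
\mathcal F(u):=(\Pi_0E_0(u),\Pi_1E_1(u))=0\quad\text{in }\cY_0\times\cY_1 .
\]
We have $\mathcal F(u_*)=0$. The derivative $\mathcal L=\mathcal F'(u_*)$ has components
\begin{equation}\label{eq:lin}
\mathcal L_ju=\Pi_j\big[W-\Lambda_jr_j^{-2n}p_nV\big]_{r=r_j}.
\end{equation}

\emph{Step 2: $\mathcal L$ is Fredholm on $\cB$.} For $b\in\cB$ put $S_1=s^n\sum(\operatorname{Re}b_m)s^m$ and $S_2=\sum(\operatorname{Im}b_m)s^m$. The terms $\varepsilon_m\sJ_m$ and the terms $o(1)$ in \eqref{eq:order} contribute compact operators to \eqref{eq:lin}. By \eqref{eq:dominant}, what remains is
\[
\Pi_j\big[r_j^{1-N}(S_2-\Lambda_jS_1)+\mathcal R_jb\big],\qquad\|\mathcal R_jb\|\le C\sigma^{-1}(\|S_1\|+\|S_2\|),
\]
with $C$ independent of $\sigma$. Since $\Lambda_0\ne\Lambda_1$, the map $(S_1,S_2)\mapsto(r_j^{1-N}(S_2-\Lambda_jS_1))_{j=0,1}$ is an automorphism of $\cY_0^2$, and the norm of its inverse is bounded independently of $\sigma$. Our pairs $(S_1,S_2)$ fill a subspace of finite codimension, and $\cY_1$ has codimension one in $\cY_0$. Thus $\mathcal L|_{\cB}$ is Fredholm once $\sigma$ is large. Fix such a $\sigma$.

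\emph{Step 3: $\mathcal L$ maps $\cA_{\le M}\oplus\cB$ onto $\cY_0\times\cY_1$ for some $M$.} These ranges are closed, have finite codimension, and increase with $M$. It suffices to show that a bounded functional $(\Psi_0,\Psi_1)$ annihilating all of them is zero. For real polynomials $Q$ put
\[
\psi_j(Q)=\Psi_j\big(\Pi_jQ(r_j^2s+r_j^{-2}s^{-1})\big),
\]
so that $\psi_1(1)=0$. Let $g$ be a mode of index $m$. Testing \eqref{eq:lin} with $u=igZ_m$ and with $u=gZ_m$ gives
\begin{equation}\label{eq:dual}
\sum_{j=0,1}g(r_j)\psi_j(p_m)=0,\qquad\sum_{j=0,1}\Lambda_jr_j^{-2n}g(r_j)\psi_j(p_np_m)=0 .
\end{equation}
For $m>n$ the pair $(g(r_0),g(r_1))$ is arbitrary, by Lemma~\ref{lem:radii}(i). As $\Lambda_j\neq0$, we get $\psi_j(p_m)=\psi_j(p_np_m)=0$ for $m>n$. The first equality says that $\psi_j=\langle\cdot,Q_j\rangle$ for a polynomial $Q_j$. The second says that $\deg(p_nQ_j)\le n$, so $Q_j$ is constant. Now $\psi_1(1)=0$ gives $Q_1=0$, and the first relation in \eqref{eq:dual} with $m=0$ gives $Q_0=0$. Thus $\Psi_j$ vanishes on all polynomials in $\cY_j$, and these are dense.

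Fix such an $M\ge n$. The kernel of $\mathcal L$ in $\cA_{\le M}\oplus\cB$ has finite dimension. The implicit function theorem, applied on a complement of it, gives a continuous solution $u[X]\in u_*+X+(\cA_{\le M}\oplus\cB)$ of $\mathcal F=0$ with $u[0]=u_*$.

\emph{Step 4: the two surfaces.} Let $u=u[X]$. The function $v/t$ is real and analytic in $(r,t^2)$, and is close to $f_0(r)$. Its zero set near $r=r_j$ is therefore a surface $\Gamma_j$ of the stated form. It remains to show that $w=0$ on $\Gamma_j$.

The points $s=e^{2i\theta}\rho_j(\cos^2\theta)^{-2}$, $0\le\theta\le\pi$, form a Jordan curve around $0$ in $\varrho<|s|<\sigma$. On this curve $E_j(u)$ equals $(w/t)|_{\Gamma_j}$, which is real. Since $E_j(u)$ contains no positive powers of $s$, it is holomorphic outside the curve, including at $\infty$. By the maximum principle for its imaginary part, it is a constant $C_j$. The constant term of $E_0(u)$ vanishes, so $C_0=0$. Green's identity for $v$ and $w$ between the two surfaces now gives
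\[
0=\int_{\Gamma_1}w\,\partial_\nu v=C_1\int_{\Gamma_1}t^2\,\partial_\nu(v/t).
\]
Here $\partial_\nu(v/t)$ is close to $f_0'(r_1)\ne0$. Hence $C_1=0$.
\end{proof}

\subsection{A star-shaped reflector}

For $y\in\R^{N-1}$ let $F(y)=\max\{0,(|y|^2-1)/2\}$, and let $\Sigma=\{1<|y|<2\}$. Over $\Sigma$, the graph of $F$ is part of a paraboloid with focus $0$. The point of the graph over $y\in\Sigma$ has distance $1+F(y)$ from $0$ and direction
\[
\omega(y)=\frac{(y,F(y))}{1+F(y)} .
\]
The map $\omega$ is a diffeomorphism of $\Sigma$ onto the band $\{0<t<3/5\}$ of the unit sphere.

Fix $\beta\ge10$ and put $L=(4+(\beta+3/2)^2)^{1/2}$. For large $R$ and a real radial function $\phi\in C_c^\infty(\Sigma)$, put $x_c=-\beta Re_N$ and consider
\begin{equation}\label{eq:dish}
\big\{x\in B(x_c,RL):\ x_N<F_R(x')\big\},\qquad F_R(Ry)=RF(y)-(1+F(y))\phi(y).
\end{equation}
This is a ball with a dish removed. It lies in $\{x_N<2R\}$ and has two edges, at $(|x'|,x_N)=(R,0)$ and $(2R,3R/2)$. Over $|y|\le2$ we have $F+\beta-y\cdot\nabla F\ge\beta-5/2$ and $|\nabla F|\le2$. Hence $(x-x_c)\cdot\nu\ge3R$ on the smooth parts of the boundary when $R$ is large.

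Round off both edges within distance $1$, independently of $\phi$, keeping the rotational symmetry and the inequality $(x-x_c)\cdot\nu\ge R$. Call the resulting smooth star-shaped domain $K$, and put $\Omega=\R^N\setminus\overline K$. Note that $\Omega\cap B(0,3R/4)$ is the upper half ball.

Choose cut-off functions $\chi_1,\chi_2$ that are fixed smooth functions of $x/R$, invariant under the orthogonal maps of $x'$. We take $\chi_1=1$ on $B(0,R/2)$ with support in $B(0,3R/4)$, and $\chi_2=1$ near $\overline K\cup\overline{B(0,R)}$ with compact support in $\{x_N<3R\}$. For $z\in\mathbb C$ and $b\in\cB$ define
\begin{equation}\label{eq:u}
u=\chi_1b+(1-\chi_2)zR^{-\gamma}e^{-ix_N}+\tilde u,
\end{equation}
where $\tilde u$ is the radiating solution in $\Omega$ of
\[
(\Delta+1)\tilde u=-[\Delta,\chi_1]b+zR^{-\gamma}[\Delta,\chi_2]e^{-ix_N},\qquad\tilde u|_{\partial K}=0 .
\]
Then $u$ solves the Helmholtz equation in $\Omega\cap\{r>r_0/2\}$ and vanishes on $\partial K\cap\{r>r_0/2\}$. The difference $u^s=u-zR^{-\gamma}e^{-ix_N}$ is radiating, and $u=b+\tilde u$ for $r<R/2$. By odd reflection, $\tilde u$ extends to a symmetric solution in $B(0,R/2)$. This defines an element $\cT_{R,\phi}(z,b)=\tilde u$ of $\cA$.

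For radial $g\in L^1(\Sigma)$ put
\[
\cH g(x)=\int_\Sigma g(y)(1+F(y))^{-\gamma}\sin(x\cdot\omega(y))\,dy .
\]
The expansion of a plane wave in spherical harmonics gives
\begin{equation}\label{eq:FH}
\cH g=(2\pi)^{N/2}\sum_m\frac{(-1)^m}{\|Z_m\|^2}\Big(\int_\Sigma\frac{g\,Z_m(\omega(y))}{(1+F)^{\gamma}}\,dy\Big)\frac{J_{\mu_m}(r)}{r^{\lambda}}Z_m .
\end{equation}
We shall use the following consequence of \eqref{eq:order}: a set of symmetric solutions that is uniformly bounded on $B(0,3\kappa^{1/2})$ is relatively compact in $\cA$. On such a set, convergence of each coefficient implies convergence in norm. In particular, $\cH$ is bounded from $L^1$ to $\cA$.

\begin{lem}\label{lem:dish}
Let $(z,b)$ range over a bounded set, and let $\phi$ range over a bounded subset of $C_c^\infty(\Sigma)$ with supports in a fixed compact set. For large $R$, $\cT_{R,\phi}(z,b)$ is continuous in $(\phi,z,b)$ and stays in a compact subset of $\cA$. There is a constant $c_N\ne0$, depending only on $N$, such that
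\[
\|\cT_{R,\phi}(z,b)-c_Ne^{iR}z\,\cH(e^{i\phi})\|\to0\quad\text{uniformly as }R\to\infty .
\]
\end{lem}

\begin{proof}
For fixed $R$, a small change of $\phi$ is removed by a diffeomorphism close to the identity and supported near the wall of the dish. This perturbs an invertible variational problem slightly, and continuity follows. All estimates below are uniform in $(\phi,z,b)$.

\emph{Step 1: bounds.} We have $b=r^{-\gamma}e^{ir}(b^\infty(\hat x)+O(r^{-1}))$ and $\nabla b=O(r^{-\gamma})$. So the source term for $\tilde u$ is $O(R^{-\gamma-1})$ on a set of volume $O(R^N)$, and its $L^2$ norm is $O(R^{-1/2})$. By (B), for each fixed $C$,
\begin{equation}\label{eq:apriori}
\|\tilde u\|_{H^1(\Omega\cap\{r<CR\})}+\|u\|_{H^1(\Omega\cap\{R/8<r<CR\})}=O(R^{1/2}).
\end{equation}
Let $\mathsf j$ be the regular radial solution with $\mathsf j(0)=1$. The mean value formula gives, for $|x|<R/4$,
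\[
\tilde u(x)\int_{|x^0|<R/4}\mathsf j(x^0)^2\,dx^0=\int_{|x^0|<R/4}\tilde u(x+x^0)\,\mathsf j(x^0)\,dx^0 .
\]
The integral on the left is comparable to $R$. Hence $\tilde u=O(1)$ on $B(0,R/4)$, which proves the compactness. It remains to find the limit of each coefficient $A_m$ in $\tilde u=\sum A_mr^{-\lambda}J_{\mu_m}(r)Z_m$.

\emph{Step 2: a test functional.} Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1/8]$ and $\zeta=1$ on $[1/4,\infty)$. For $g\in L^2$ of the upper hemisphere put $\psi_g=r^{-\gamma}e^{ir}g(\hat x)$ and
\[
\ell_R(g)=\frac{2i}R\int_{x_N>0}\tilde u\,\zeta'(r/R)\,\psi_g\,dx .
\]
By \eqref{eq:apriori}, $|\ell_R(g)|\le C\|g\|_{L^2}$. The large-argument expansion of $J_{\mu_m}$ gives
\begin{equation}\label{eq:ellZ}
\ell_R(Z_m)=c_N'(-1)^m\|Z_m\|^2A_m\,(1+o(1)),
\end{equation}
where $c_N'\ne0$ is independent of $m$. We claim that, for each fixed $g$,
\begin{equation}\label{eq:claim}
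\ell_R(g)=-2ize^{iR}\int_\Sigma e^{i\phi}(1+F)^{-\gamma}g(\omega(y))\,dy+o(1).
\end{equation}
Comparing \eqref{eq:ellZ} and \eqref{eq:claim} with \eqref{eq:FH} then proves the lemma.

Both functionals in \eqref{eq:claim} are uniformly bounded on $L^2$. We may therefore assume that $g$ is smooth and compactly supported in either the band $\{0<t<3/5\}$ or the punctured cap $\{3/5<t<1\}$. We may also replace $\tilde u$ by $u$ in $\ell_R$, since the contribution of $b$ contains the factor $e^{2ir}$ and is $O(R^{-1})$.

\emph{Step 3: beams.} Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,4]$ and $\eta=0$ on $[5,\infty)$. If $g$ is supported in the cap, its rays miss $K$, and we put
\[
\Psi=\zeta(r/R)\,\eta(x_N/R)\,\psi_g .
\]
If $g$ is supported in the band, its rays meet the wall of the dish at distance at least $cR$ from the edges. At the wall point $x=(Ry,F_R(Ry))$ we have $r-x_N=R+\phi(y)+O(R^{-1})$. Hence the function $\mathsf a_R(y)=R^\gamma e^{-i(x_N+R)}\psi_g(x)$ is supported in a fixed compact subset of $\Sigma$, and
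\[
\mathsf a_R=e^{i\phi}(1+F)^{-\gamma}g\circ\omega+O(R^{-1})\quad\text{with all derivatives}.
\]
In this case we put
\[
\Psi=\zeta(r/R)\psi_g-R^{-\gamma}e^{i(x_N+R)}\mathsf a_R(x'/R)\,\eta(x_N/R)
\]
on $\{|x'|<2R,\ x_N\ge F_R(x')\}$, and $\Psi=0$ elsewhere in $\Omega$.

In both cases $\Psi$ is smooth on $\overline\Omega$, vanishes on $\partial K$, and is supported in $R/8\le r\le9R$. Direct differentiation gives
\[
(\Delta+1)\Psi=\frac{2i}R\zeta'(r/R)\psi_g+f+O(R^{-\gamma-2}),
\]
where $f$ collects the terms in which $\eta$ is differentiated. Thus $f$ is supported in $4R\le x_N\le5R$ and equals $R^{-\gamma-1}e^{i\Phi}$ times a function of $x/R$ with uniformly bounded derivatives. Here $\Phi=r$ for the cap and $\Phi=x_N$ for the band. Green's identity gives $\int_\Omega u(\Delta+1)\Psi=0$. By \eqref{eq:apriori},
\begin{equation}\label{eq:green}
\ell_R(g)=-\int u^sf-zR^{-\gamma}\int e^{-ix_N}f+O(R^{-1}).
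\end{equation}

The function $(1-\chi_2)u^s$ is radiating in all of $\R^N$. Its source is supported in $\{x_N<3R,\ r<CR\}$ and is polynomially bounded in $L^1$, by \eqref{eq:apriori}. Represent it by the outgoing fundamental solution, whose phase is $|x-x^0|$. For $x\in\operatorname{supp}f$ and $x^0$ in the support of the source, $\partial_{x_N}(\Phi(x)+|x-x^0|)\ge3/5$. Repeated integration by parts in $x_N$ gives $\int u^sf=O(R^{-\infty})$.

For the cap, $\partial_{x_N}(r-x_N)=t-1$ is bounded away from $0$ on $\operatorname{supp}f$. So the second integral in \eqref{eq:green} is also $O(R^{-\infty})$, in agreement with \eqref{eq:claim}. For the band,
\[
f=-R^{-\gamma}e^{i(x_N+R)}\mathsf a_R(x'/R)\big(2iR^{-1}\eta'+R^{-2}\eta''\big)(x_N/R).
\]
Thus $zR^{-\gamma}\int e^{-ix_N}f=2ize^{iR}\int_\Sigma\mathsf a_R$, and \eqref{eq:claim} follows again.
\end{proof}

\begin{lem}\label{lem:phase}
Let $a_*\in\cA$ and $\epsilon_0>0$, and let $\mathcal Q$ be the closed unit ball of $\cA_{\le M}$. There are $\delta>0$ and real radial functions $\phi_q\in C_c^\infty(\Sigma)$, depending affinely on $q\in\mathcal Q$, such that
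\[
\|\delta^{-1}\cH(e^{i\phi_q})-a_*-q\|\le\epsilon_0/2\qquad(q\in\mathcal Q).
\]
\end{lem}

\begin{proof}
First, $\cH$ maps the radial functions in $C_c^\infty(\Sigma)$ onto a dense subspace of $\cA$. Indeed, a bounded functional on $\cA$ has the form $a\mapsto\sum\pi_ma_m$ with $|\pi_m|\le C\kappa^m$. If it annihilates this subspace, then \eqref{eq:FH} shows that
\[
\sum_m\frac{(-1)^m\pi_m}{2^{\mu_m}\Gamma(\mu_m+1)\|Z_m\|^2}Z_m=0\qquad\text{for }0<t<3/5 .
\]
The sum is an entire function of $t$. So it vanishes identically, and every $\pi_m$ is zero.

Approximating $a_*$ and a basis of $\cA_{\le M}$, we find radial $g_q\in C_c^\infty(\Sigma)$, affine in $q$, with $\|\cH g_q-a_*-q\|\le\epsilon_0/6$ on $\mathcal Q$. Let $\chi\in C_c^\infty(\Sigma)$ be real and radial. Choose it equal to $1$ on the supports of the $g_q$, and on all of $\Sigma$ except a set of measure $\delta^2$. Put
\[
\phi_q=T|y|\chi+2\delta\operatorname{Im}\big(g_qe^{-iT|y|}\big).
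\]
Then, in $L^1(\Sigma)$ and uniformly in $T$ and $q$,
\[
e^{i\phi_q}=\delta g_q+e^{iT|y|}-\delta\,\overline{g_q}\,e^{2iT|y|}+O(\delta^2).
\]
Choose $\delta$ so that $\delta^{-1}\cH$ applied to the remainder has norm at most $\epsilon_0/6$. By the Riemann--Lebesgue lemma, $\cH$ applied to the two oscillating terms tends to zero coefficientwise as $T\to\infty$. It therefore tends to zero in $\cA$, uniformly in $q$. A large $T$ completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The fields $u_j$ are $C^{1,\alpha}$ up to the boundary, and $u_0=u_1$ in $G$. They do not vanish on any open set, since the exteriors are connected. The last assertion of the theorem is (A).

Suppose first that $\nabla u_0(P)\ne0$. As $P\in\partial G$, we have $\nabla u_1(P)=\nabla u_0(P)$, so $\nu_1(P)=\pm\nu_0(P)$. If the normals were opposite, then through points of $G$ tending to $P$ there would be segments in $G$, parallel to $\nu_0(P)$ and shrinking to $P$, with one end on each boundary. Since $u_0$ vanishes at both ends, we would get $\partial_\nu u_0(P)=0$, a contradiction. Thus in either case the closed set
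\[
\mathcal Z=\{x\in\partial D_0\cap\partial D_1\cap\partial G:\ \nu_0(x)=\nu_1(x)\}
\]
is nonempty.

Near a point of $\mathcal Z$, choose a cylinder $\mathcal C$ in which $D_j=\{x_N<\varphi_j(x')\}$ for $j=0,1$. The set $\mathcal C\setminus(\overline{D_0}\cup\overline{D_1})=\mathcal C\cap\{x_N>\max(\varphi_0,\varphi_1)\}$ is connected and meets $G$, so it lies in $G$. Lemma~\ref{lem:tangent} gives $\varphi_0=\varphi_1$. Hence $\mathcal Z$ is open in both boundaries. These are connected, so $\partial D_0=\mathcal Z=\partial D_1$ and $D_0=D_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
(i) A common point on a common supporting hyperplane is exposed, and the outer normals agree there. If the convex hulls are equal, any extreme point of the closed hull is such a point.

(ii) We may assume that the maximum of $x\cdot e$ on $\overline{D_0}$ is at least that on $\overline{D_1}$. Let $P$ be the given maximum point for $D_0$. If $P\in\overline{D_1}$, apply (i). Otherwise $\partial D_0$ is exposed near $P$, and $u_1$ is analytic near $P$ and vanishes on $\partial D_0$ there. Its gradient equals $\nabla u_0$ on this piece, so it is nonzero at almost every point. Near such points $\partial D_0$ is real analytic, contrary to the hypothesis.
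\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may take $d=-e_N$. We work with wave number $1$ and rescale at the end. Choose $\beta$ so large that $5/L<\epsilon$.

Write the field of Lemma~\ref{lem:local} as $u[X]=a[X]+b[X]$ with $a[X]\in\cA$ and $b[X]\in\cB$, and put $a_*=a[0]\in\cA_{\le M}$. Choose $\epsilon_0\le1/2$ so small that the following holds for $\|X\|\le\epsilon_0$. We have $\|a[X]-a_*\|+\|b[X]-b[0]\|\le1/2$ and $|\rho_j-r_j|<\min(r_0,r_1-r_0)/4$. Moreover, the outer normal of $\Gamma_j$ satisfies
\begin{equation}\label{eq:knob}
x\cdot\nu\ge r_0/2,\qquad\nu_N\ge0\qquad\text{on }\Gamma_j\cap\{x_N\ge0\}.
\end{equation}
This is possible because $\nu$ is a positive multiple of $\hat x-2t\rho_j'(t^2)(e_N-t\hat x)/r$, whose last component is $t(1-2\rho_j'(t^2)(1-t^2)/r)$.

Take $\delta$ and $\phi_q$ from Lemma~\ref{lem:phase}, put $z=(c_Ne^{iR}\delta)^{-1}$, and define
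\[
e(q,X)=\cT_{R,\phi_q}(z,b[X])-a_*-q .
\]
By Lemmas~\ref{lem:dish} and \ref{lem:phase}, for every sufficiently large $R$ the map $e$ is continuous and compact on $\mathcal Q\times\{\|X\|\le\epsilon_0\}$, and $\|e\|\le\epsilon_0$ there. Let $\Pi$ be the projection of $\cA$ onto $\cA_{\le M}$. Then
\[
(q,X)\longmapsto\Big(\Pi\big(a[X]-a_*-e(q,X)\big),\ (I-\Pi)\,e(q,X)\Big)
\]
is a compact self-map of this closed convex set. By Schauder's theorem it has a fixed point $(q,X)$. Since $(I-\Pi)a[X]=X$, at the fixed point we have
\[
a[X]=a_*+q+e(q,X)=\cT_{R,\phi_q}(z,b[X]).
\]

Let $K$ be the domain built from $\phi_q$, and let $u$ be the field \eqref{eq:u} with $b=b[X]$. The last identity says that $u=u[X]$ in the half shell $\{r_0/2<r<2r_1,\ x_N>0\}$. Hence $u$ vanishes on the upper halves of both $\Gamma_0$ and $\Gamma_1$. Put
\[
\widetilde D_j=K\cup\{r<\rho_j(t^2)\},\qquad j=0,1,
\]
where the second set is understood to contain the origin. Then $\widetilde D_0\subsetneq\widetilde D_1$. The single function $z^{-1}R^\gamma u$ solves the Helmholtz equation outside $\widetilde D_0$, vanishes on $\partial\widetilde D_0$ and on $\partial\widetilde D_1$, and differs from $e^{-ix_N}$ by a radiating field. It is therefore the total field of both obstacles, and their far-field patterns agree.

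On the knobs, \eqref{eq:knob} gives $(x-x_c)\cdot\nu=x\cdot\nu+\beta R\nu_N\ge r_0/2$. On the rest of the boundaries, $(x-x_c)\cdot\nu\ge R$. Thus every ray from a point of $B(x_c,r_0/4)$ can cross the boundaries only outwards, and both obstacles are star-shaped with respect to this ball. Each $\Gamma_j$ is smooth and symmetric about $\{x_N=0\}$, so it meets the flat bottom at a right angle. This is the only edge. The obstacles coincide with $B(x_c,RL)$ outside the $5R$-neighbourhood of its top point, and $\widetilde D_1\setminus\widetilde D_0$ is close to the half shell with the absolute radii $r_0,r_1$.

Finally put $k=RL$ and $D_j=(\widetilde D_j-x_c)/k$. This change of variables turns $e^{-ix_N}$ into a constant multiple of $e^{ikx\cdot d}$. The obstacles $D_0,D_1$ have all the stated properties, and every sufficiently large $k$ arises in this way.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

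We have determined how boundary regularity governs Schiffer's problem for connected obstacles that are partly known. For $C^{1,\alpha}$ boundaries, one exposed boundary point with its normal suffices. Once an edge is allowed, it is not enough to know that the obstacle is star-shaped and to know it everywhere outside a region of a bounded number of wavelengths.

We have not settled the question of Colton and Kress when nothing at all is known about the boundary. Theorem~\ref{thm:1} shows that a counterexample in their class cannot come from smoothing those of \cite{DLT} or of Theorem~\ref{thm:2}, nor from joining the components of those in \cite{WY,Yin} while keeping a piece of the common reflector exposed. The case of convex obstacles is also not decided here. Finally, both theorems are scalar. They cover perfectly conducting cylinders in one polarization, but not the three-dimensional Maxwell system of \cite{LLSS}.

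\end{document}
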